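\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathscr E}
\newcommand{\C}{\mathrm C}
\newcommand{\rF}{\mathrm F}
\newcommand{\rH}{\mathrm H}
\newcommand{\F}{\mathbb F}
\newcommand{\tx}{\mathrm x}
\newcommand{\ty}{\mathrm y}
\newcommand{\tz}{\mathrm z}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of universal almost optimal compression\\ and Slepian-Wolf coding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bauwens and Zimand proved that a single probabilistic polynomial time compressor matches every description system up to $O(\log m\cdot\log\frac n\eps)$ extra bits, where $n$ is the input length, $m$ the target length and $\eps$ the error. Their proof rests on the explicit extractors of Guruswami, Umans and Vadhan. We give a short proof from first principles that uses no result about extractors, condensers or expanders. Its main step interpolates a polynomial that vanishes on all of $\F_q^t$, and to a slightly higher order on the overloaded hash values.

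We also give a short proof that every such compressor achieves the Slepian-Wolf rates in distributed compression, with slightly better parameters.
\end{abstract}

\section{Introduction}

A short description of a string can be very hard to find. Nevertheless, a sender who is told only the length of such a description can quickly produce a code that is almost as short, and leave the search to the receiver. One algorithm does this for all description systems at once. This is the main result of Bauwens and Zimand~\cite{BZ23}. The known proofs take their hash functions from the theory of randomness extractors, and much of the work lies in the construction of those extractors. Here we write down an algebraic hash function and analyze it directly, by counting linear equations and roots of polynomials.

\subsection*{Single source compression}

We use the definitions of~\cite{BZ23}. A \emph{decompressor} is any partial function $\cD$ from binary strings to binary strings, computable or not, and $\C_\cD(x)=\min\{|p|:\cD(p)=x\}$.

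\begin{definition}\label{def:optimal}
A \emph{compressor} $\cC$ receives an error bound $\eps>0$, a target length $m$ and a string $x$, and uses private randomness to output an $m$-bit string $\cC_{\eps,m}(x)$. Let $\Delta=\Delta(\eps,m,x)\ge0$. We call $\cC$ \emph{$\Delta$-optimal} if to every decompressor $\cD$ there corresponds a decompressor $\cD'$ such that
\[
 \Pr\big[\cD'(\cC_{\eps,m}(x))=x\big]\;\ge\;1-\eps
 \qquad\text{whenever } m\ge \C_\cD(x)+\Delta .
\]
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{BZ23}}]\label{th:single}
Some compressor that runs in time polynomial in $|x|$ is $O(\log m\cdot\log\frac{|x|}{\eps})$-optimal.
\end{theorem}

\noindent
Logarithms are binary, and inside $O(\cdot)$ they are taken to be at least~$1$. As usual, the running time excludes reading the parameters and padding the output. The passage from $\cD$ to $\cD'$ has the same effectivity properties as in~\cite{BZ23}, see Remark~\ref{rem:effective}.

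The proof uses one outside fact, and only to compute in finite fields: an irreducible polynomial of any given degree $d$ over $\F_2$ can be found deterministically in time polynomial in~$d$~\cite{Sho90}.

\subsection*{Distributed compression}

Now $\ell$ senders hold the coordinates of a tuple $\tx=(x_1,\dots,x_\ell)$ and compress them separately, with independent randomness. For $J\subseteq[\ell]=\{1,\dots,\ell\}$, let $\tx_J$ be the set $\{(j,x_j):j\in J\}$, encoded as a string. For a decompressor with two arguments, let $\C_\cD(w\mid z)=\min\{|p|:\cD(p,z)=w\}$.

\begin{theorem}\label{th:distributed}
Let $\cC$ be $\Delta$-optimal and let $\cD$ be a decompressor with two arguments. There is a decompressor $\cD'$ with the following property for all $\eps$, $\ell$, $\tx$ and $m_1,\dots,m_\ell$. If
\begin{equation}\label{eq:SW}
 \C_\cD(\tx_J\mid \tx_{[\ell]\setminus J})\;<\;\sum_{j\in J}\big(m_j-\Delta(\eps,m_j,x_j)-\lceil\log\ell\rceil-3\big)
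 \qquad\text{for all nonempty }J\subseteq[\ell],
\end{equation}
then
\[
 \Pr\big[\cD'\big(\eps,\cC_{\eps,m_1}(x_1),\dots,\cC_{\eps,m_\ell}(x_\ell)\big)=\tx\big]\;\ge\;1-6\ell\eps .
\]
\end{theorem}

\noindent
This implies the second main result of Bauwens and Zimand~\cite[Theorem 1.5]{BZ23}, which has error $8\ell\eps$ and has $\log\frac\ell\eps$ in place of $\lceil\log\ell\rceil+3$. Indeed, their statement is void unless $8\ell\eps<1$, and in that case $\log\frac\ell\eps>2\log\ell+3\ge\lceil\log\ell\rceil+3$.

\subsection*{Related works and comparison with our proofs}

Zimand~\cite{Zim17} obtained results of this kind for standard Kolmogorov complexity, with a larger overhead. Bauwens~\cite{Bau18} shortened the arguments and reached overhead $O(\log^2\frac{|x|}{\eps})$ for one source, taking as given an explicit function whose output prefixes are all extractors. Theorem~\ref{th:single} has two proofs in~\cite{BZ23}, and both start from the extractor of Guruswami, Umans and Vadhan~\cite{GUV09}. That extractor is built by a recursion that combines lossless condensers, the leftover hash lemma and block-source extraction. The shorter of the two proofs adds two nested recursions on top of it. The same tools underlie a later refinement of the parameters in~\cite{LOZ22}, which we do not pursue.

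Our proof replaces all of this, the extractor included, by three short lemmas and one induction. It borrows several ideas, but none of the corresponding results.

\begin{itemize}
\item From~\cite{BZ23} we keep the notion of an invertible function, its conversion to a compressor, and the plan of sending fingerprints of geometrically decreasing lengths.

\item Counting overloaded hash values and the strings that often hit them (Lemma~\ref{lem:prune}) goes back to Buhrman, Fortnow and Laplante~\cite{BFL01}, and is also used in~\cite{Bau18}.

\item Our fingerprint evaluates a Parvaresh-Vardy codeword~\cite{PV05}, and the root counting in Lemma~\ref{lem:sample} is the argument of~\cite{PV05,GUV09}. The idea of a second evaluation, over a subfield, is due to Ta-Shma and Umans~\cite{TU12}, whose construction is the closest to ours. Their analysis gives a condenser, to which a known extractor is then applied.

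\item Lemma~\ref{lem:lines} uses the method of multiplicities, see~\cite{DKSS13}. Multiplicities that vary from point to point appear in soft-decision decoding~\cite{KV03} and in Kakeya maximal estimates~\cite{EOT10}.
\end{itemize}

\noindent
The step that appears to be new is the choice of multiplicities in Lemma~\ref{lem:lines}. With it, a fingerprint wastes only a constant number of field elements in total, and so no extractor has to follow it.

For distributed compression, \cite{BZ23} runs a competition among tuples on a random tree, and then modifies it to handle arbitrary optimal compressors. We keep their collision estimate and their majority vote. We replace the tree by a hybrid argument that applies Definition~\ref{def:optimal} once for each sender.

\section{Optimal single source compression: Proof of Theorem~\ref{th:single}}\label{s:single}

\subsection*{Invertible functions}

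The receiver can list all strings that have a short $\cD$-description. The sender must single out $x$ in this list of suspects without seeing the list.

\begin{definition}[\cite{BZ23}]
A probabilistic function $\rF$ is \emph{$(K,\eps)$-invertible} if for each list $S$ of at most $K$ distinct inputs there is a partial function $g_S$ with $\Pr[g_S(\rF(x))=x]\ge1-\eps$ for every $x\in S$. It is \emph{online} $(K,\eps)$-invertible if, in addition, appending elements to $S$ preserves all values of $g_S$ that are already defined.
\end{definition}

\begin{theorem}\label{th:invertible}
Let $r\ge4$ be a power of $2$, let $q=r^6$, and let $n,k\in\{1,\dots,r\}$. There is an online $(q^k,2k/r)$-invertible function $\rF_k$ on $\{0,1\}^n$ whose outputs all have the same length, at most $(k+O(\log k))\log q$ bits. Given $n$, $k$ and $r$, it is computable in time polynomial in $n$, $k$ and $\log r$.
\end{theorem}

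\begin{proof}[Proof of Theorem~\ref{th:single} (assuming Theorem~\ref{th:invertible})]
Let $n=|x|$. If $m\ge n+2$, the compressor outputs $0x1$ padded with zeros, from which $x$ can be read off. This settles the empty string with $\Delta=2$, so assume $n\ge1$, and also $\eps<1$. Let $r$ be the least power of $2$ with $r\ge4n/\eps$, let $q=r^6$, and put
\[
 \Delta=c\,\lceil\log(m+2)\rceil\log r
\]
for a large integer constant $c$. Nothing is required when $m<\Delta$, so the remaining case is $\Delta\le m\le n+1$.

Let $k=\lceil(m-\Delta+1)/\log q\rceil$, so that $1\le k\le n$. The compressor outputs the bit $1$, a self-delimiting encoding of $(n,r,k)$, and $\rF_k(x)$. These take at most $m-\Delta+O(\log m\cdot\log r)$ bits, with an implied constant independent of~$c$. For large $c$ this is at most $m$, and we pad with zeros. Since $\log r\le\Delta\le n+1$, the time is polynomial in~$n$.

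On such a code, $\cD'$ lists the $n$-bit strings $w$ with $\C_\cD(w)<k\log q$. This list $S$ has fewer than $q^k$ elements, and $\cD'$ outputs $g_S(\rF_k(x))$. If $m\ge\C_\cD(x)+\Delta$, then $x\in S$, and the error probability is at most $2k/r\le\eps$.
\end{proof}

\subsection*{Fingerprints from points on lines}

Fix $r$, $q$ and $n$ as in Theorem~\ref{th:invertible}, and let $1\le t\le r$. In the analysis, all fields are viewed inside one algebraic closure of~$\F_2$.

Write $\F_{2^n}=\F_2[\xi]$. Every $w\in\F_{2^n}$ equals $f_w(\xi)$ for a unique polynomial $f_w\in\F_2[Y]$ of degree less than $n$, and we identify $w$ with the $n$-bit string of coefficients of~$f_w$. To a string $x$ we attach the curve
\[
 P_x(Y)=\big(f_{w_0}(Y),\dots,f_{w_{t-1}}(Y)\big),\qquad\text{where } w_i=x^{q^{2i}}\in\F_{2^n}.
\]
Write also $\F_{q^2}=\F_2[\omega]$. Then $\omega\notin\F_q$, and hence $1,\omega$ is a basis of $\F_{q^2}$ over~$\F_q$.

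\medskip\noindent
\emph{The fingerprint.} Choose $y\in\F_{q^2}$ and $s\in\F_q$ uniformly and independently. Write $P_x(y)=u+\omega v$ with $u,v\in\F_q^t$, and output
\[
 \rH_t(x)=u+sv\;\in\;\F_q^t .
\]

\noindent
For each $x$ there are at most $q^3$ possible outputs. The computation takes time polynomial in $n$, $t$ and $\log q$: the $w_i$ come from repeated squaring, and $u,v$ from linear algebra, because $\F_q$ is the kernel of the $\F_2$-linear map $z\mapsto z^q-z$ on~$\F_{q^2}$.

We show that only few strings have a fingerprint that is likely to fall in a given sparse set $T\subseteq\F_q^t$. Call a pair $(u,v)$ of vectors in $\F_q^t$ \emph{rich} if $u+sv\in T$ for at least $q/r$ values $s\in\F_q$. We allow $v=0$.

\begin{lemma}\label{lem:lines}
If $\#T\le q^{t-1}$, there is a nonzero polynomial $Q\in\F_q[Z_1,\dots,Z_t]$ of total degree less than $r^{10}$ such that for every rich pair $(u,v)$, the univariate polynomial $Q(u+Xv)$ is the zero polynomial.
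\end{lemma}

\noindent
The usual interpolation, with conditions only at the points of $T$, needs $\#T$ to be below roughly $(q/r)^t$. That would cost $\log r$ bits in every coordinate. We impose conditions at \emph{all} points instead. Then every line already carries almost enough roots, and a few points of $T$ supply the rest.

\begin{proof}
The number $N(e)$ of monomials of total degree less than $e$ in $t$ variables is $e(e+1)\cdots(e+t-1)/t!$. Since $t\le r$,
\[
 e^t\;\le\;t!\,N(e)\;\le\;(e+r)^t .
\]
We say that $Q$ vanishes to order $e$ at $p$ if $Q(p+Z)$ has no monomial of degree less than~$e$. This amounts to $N(e)$ homogeneous linear equations in the coefficients of~$Q$. Put
\[
 a=2r^3,\qquad b=a+2r^2,\qquad d=(a+2r)\,q ,
\]
and note that $d\le 3r^9<r^{10}$. We ask for $Q$ of degree less than $d$ that vanishes to order $a$ at every point of $\F_q^t$, and to order $b$ at every point of~$T$.

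We have $(b+r)^t\le(1+\frac1r)^t(a+r)^t<3(a+r)^t$ and $\frac3q<\frac1{2r^2+1}=\frac r{a+r}$. Therefore
\[
 t!\,\big(q^tN(a)+q^{t-1}N(b)\big)
 \;\le\;q^t(a+r)^t\Big(1+\frac3q\Big)
 \;<\;q^t(a+r)^t\Big(1+\frac r{a+r}\Big)^t
 \;=\;d^t\;\le\;t!\,N(d).
\]
Thus there are fewer equations than unknowns, and a nonzero solution $Q$ exists.

If $Q$ vanishes to order $e$ at $p=u+sv$, then $(X-s)^e$ divides $Q(u+Xv)=Q(p+(X-s)v)$. For a rich pair, $Q(u+Xv)$ therefore has at least $aq+(b-a)q/r=d$ roots, counted with multiplicity. Its degree is less than $d$, so it is zero.
\end{proof}

\begin{lemma}\label{lem:sample}
If $\#T\le q^{t-1}$, then fewer than $q^{2t}$ strings $x\in\{0,1\}^n$ satisfy $\Pr[\rH_t(x)\in T]>2/r$.
\end{lemma}

\begin{proof}
Take $Q$ from Lemma~\ref{lem:lines} and let $x$ be such a string. Conditioned on a value of $y$ whose pair $(u,v)$ is not rich, $\rH_t(x)$ lies in $T$ with probability less than $1/r$. Hence more than $q^2/r=r^{11}$ values of $y$ give a rich pair. For each of them, substituting $X=\omega$ yields
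\[
 Q(P_x(y))=Q(u+\omega v)=0 .
\]
The polynomial $Q(P_x(Y))$ has degree less than $r^{10}n\le r^{11}$, so it is zero. Substituting $Y=\xi$, we find that $x\in\F_{2^n}$ is a root of
\[
 Q^*(X)=Q\big(X,X^{q^2},X^{q^4},\dots,X^{q^{2(t-1)}}\big).
\]
All exponents in $Q$ are below $q^2$. By uniqueness of expansions in base $q^2$, distinct monomials of $Q$ become distinct powers of $X$, with exponents below $q^{2t}$. So $Q^*$ is nonzero and has fewer than $q^{2t}$ roots.
\end{proof}

\subsection*{Proof of Theorem~\ref{th:invertible}}

A fingerprint of $t$ field elements shrinks the bound on the number of suspects by a factor $q^{t-5}$.

\begin{lemma}\label{lem:prune}
Let $1\le k\le r$ and $t=\lceil k/3\rceil$. Every list $S$ of at most $q^k$ distinct $n$-bit strings has sublists $S_z$, for $z\in\F_q^t$, such that $\#S_z\le q^{k-t+5}$ and
\[
 \Pr\big[x\in S_{\rH_t(x)}\big]\;\ge\;1-2/r\qquad\text{for all }x\in S .
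\]
Appending elements to $S$ only appends elements to the lists $S_z$.
\end{lemma}

\begin{proof}
Let $L=q^{k-t+4}$ and process the strings of $S$ in order. When $x$ arrives, call $z$ \emph{full} if it is a possible fingerprint of at least $L$ earlier strings. Call $x$ \emph{exceptional} if $\rH_t(x)$ is full with probability more than $2/r$. An exceptional $x$ is appended to all the lists. Any other $x$ is appended to $S_z$ for each of its possible fingerprints $z$ that is not full. The probability bound and the last claim hold by construction.

Each $S_z$ receives at most $L$ strings that are not exceptional. Let $T$ be the set of values that ever become full. A string has at most $q^3$ possible fingerprints, so $\#T\le q^{k+3}/L=q^{t-1}$. By Lemma~\ref{lem:sample}, fewer than $q^{2t}$ strings are exceptional, and $q^{2t}\le L$ because $3t\le k+2$. Hence $\#S_z\le2L\le q^{k-t+5}$.
\end{proof}

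\begin{proof}[Proof of Theorem~\ref{th:invertible}]
We use induction on $k$ and measure lengths in symbols of $\log q$ bits.

For $k\le30$, let $\rF_k(x)=(y,f_x(y))$ for a uniformly random $y\in\F_{q^{31}}$. This takes $62$ symbols. The inverse returns the first string in $S$ that is consistent with this pair. For $w\ne x$, the polynomials $f_w$ and $f_x$ agree at fewer than $n$ points, so the error is at most $q^{30}n/q^{31}\le1/r$.

For $k>30$, let $t=\lceil k/3\rceil$ and $k'=k-t+5$, so that $k'<5k/6$. Using independent randomness in the two components, define
\[
 \rF_k(x)=\big(\rH_t(x),\,\rF_{k'}(x)\big)\qquad\text{and}\qquad g_S(z,p)=g'_{S_z}(p),
\]
where $S_z$ comes from Lemma~\ref{lem:prune} and $g'$ is the online inverse of $\rF_{k'}$. Since $\#S_z\le q^{k'}$, the error is at most $2/r+2k'/r\le2k/r$. By the last claim of the lemma, $g$ is online.

Each step outputs $t$ symbols and lowers $k$ by $t-5$, and there are $O(\log k)$ steps. So the output has $k+O(\log k)$ symbols and is computed in polynomial time.
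\end{proof}

\begin{remark}\label{rem:effective}
If $\cD$ is partial computable, we enumerate $S$ by dovetailing and stop as soon as the online inverse returns a value. Thus $\cD'$ is partial computable, uniformly in a program for~$\cD$. In particular, if $\cD$ is a universal machine, a fixed prefix turns our codes into programs for $\cD$ itself.

If $\cD$ is given as an oracle, we list $S$ in lexicographic order. Membership in $S_z$ is then decided by counting, with counters of polynomial length and membership queries to~$S$. These calls are nested to depth $O(\log k)$, so $\cD'$ needs space polynomial in $n$ and the length of the code. Hence $\cD'$ is computable, or computable in this much space, when $\cD$ is computable, or computable in polynomial space, respectively.
\end{remark}

\section{Optimal distributed compression: Proof of Theorem~\ref{th:distributed}}

The receiver first imagines that the senders use random binning, as in Cover's proof~\cite{Cov75} of the Slepian-Wolf theorem~\cite{SW73}. An optimal compressor can stand in for any other compressor, so the imagined messages can be exchanged for the real ones, one sender at a time.

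The input of $\cD'$ determines $\eps$, $\ell$ and $m_1,\dots,m_\ell$. Let $S$ be a list of all tuples that satisfy~\eqref{eq:SW} for these parameters. It is finite, by the constraint for $J=[\ell]$. Fix $\tx\in S$, and let $\ty=(y_1,\dots,y_\ell)$ with $y_j=\cC_{\eps,m_j}(x_j)$. The functions constructed below do not depend on~$\tx$.

\subsection*{Random binning}

For each $j$ and each string $w$ that occurs as a $j$-th coordinate in $S$, let $b_j(w)=\lfloor m_j-\Delta(\eps,m_j,w)\rfloor$. This is nonnegative, by the constraint for $J=\{j\}$. Choose all $h_j(w)\in\{0,1\}^{b_j(w)}$ uniformly and independently, and write $h$ for the collection of these choices. Let $G_0(p_1,\dots,p_\ell)$ be the first $\tz\in S$ with $h_j(z_j)=p_j$ for all $j$, if there is one.

\begin{lemma}\label{lem:bins}
$\Pr_h\big[G_0(h_1(x_1),\dots,h_\ell(x_\ell))\ne\tx\big]<1/3$.
\end{lemma}

\begin{proof}
Write $b_j=b_j(x_j)$. A tuple $\tz\in S$ can have the same bins as $\tx$ only if $b_j(z_j)=b_j$ for all~$j$. If such a $\tz$ differs from $\tx$ exactly on the set $J\neq\emptyset$, then~\eqref{eq:SW} applied to $\tz$ gives
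\[
 \C_\cD(\tz_J\mid\tx_{[\ell]\setminus J})<\sum_{j\in J}\big(b_j-\lceil\log\ell\rceil-2\big).
\]
So there are at most $\prod_{j\in J}\big(2^{b_j}/(4\ell)\big)$ such tuples. Each has the same bins as $\tx$ with probability $\prod_{j\in J}2^{-b_j}$. The probability of failure is therefore at most
\[
 \sum_{J\ne\emptyset}(4\ell)^{-\#J}=\Big(1+\frac1{4\ell}\Big)^\ell-1\le \exp(1/4)-1<\frac13 .\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{th:distributed}}

For every decompressor $\cE$, fix a corresponding $\cE'$ as in Definition~\ref{def:optimal}. Given $h$, we define partial functions $G_1,\dots,G_\ell$, where $G_j$ expects real codes in its first $j$ arguments and bins in the others. To evaluate $G_j(p_1,\dots,p_\ell)$, form the decompressor
\[
 \cE(p)=\text{the $j$-th coordinate of }G_{j-1}(p_1,\dots,p_{j-1},\,p,\,p_{j+1},\dots,p_\ell),
\]
and set
\[
 G_j(p_1,\dots,p_\ell)=G_{j-1}\big(p_1,\dots,p_{j-1},\,h_j(\cE'(p_j)),\,p_{j+1},\dots,p_\ell\big).
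\]

For $0\le j\le\ell$, let $A_j$ be the event that $G_j\big(y_1,\dots,y_j,h_{j+1}(x_{j+1}),\dots,h_\ell(x_\ell)\big)=\tx$. Let $j\ge 1$, and condition on values of $h$ and $y_1,\dots,y_{j-1}$ for which $A_{j-1}$ holds. This fixes the decompressor $\cE$ used in $A_j$, and does not affect the distribution of~$y_j$. By $A_{j-1}$ we have $\cE(h_j(x_j))=x_j$, and so
\[
 \C_\cE(x_j)\le b_j(x_j)\le m_j-\Delta(\eps,m_j,x_j).
\]
By optimality, $\cE'(y_j)=x_j$ with probability at least $1-\eps$, and then $A_j$ holds. Summing over $j$,
\[
 \Pr_{h,\ty}\,[A_0\text{ holds and }A_\ell\text{ fails}]\;\le\;\ell\eps .
\]

Finally, let $\cD'(\eps,\ty)$ be the value that $G_\ell(\ty)$ takes with probability more than $1/2$ over $h$, if there is one. Suppose that for some $\ty$ this does not give~$\tx$. Then $A_\ell$ fails with probability at least $1/2$ over~$h$. The event $A_0$ does not involve $\ty$, and by Lemma~\ref{lem:bins} it fails with probability less than $1/3$. So for this $\ty$,
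\[
 \Pr_h\,[A_0\text{ holds and }A_\ell\text{ fails}]\;\ge\;\tfrac16 .
\]
By Markov's inequality, such values of $\ty$ have total probability at most $6\ell\eps$. \qed

\begin{remark}
Suppose that $\cC$ is the compressor of Section~\ref{s:single}, $\cD$ is partial computable, and $\eps$ is given as a rational number. Then $\cD'$ can be taken partial computable. Indeed, $S$ can be enumerated, $h_j(w)$ can be drawn when $w$ first appears, and Remark~\ref{rem:effective} turns a program for $\cE$ into one for~$\cE'$. The probability that $G_\ell(\ty)$ halts with a given output can then be approximated from below, until it exceeds $1/2$ for some output.
\end{remark}

\end{document}
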